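\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\de}{\delta}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of Rogers' bound for Kakeya sets of planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K. M. Rogers proved that a subset of $\R^4$ which contains a translate of each plane in a curved surface in $\Gr(4,2)$ has Hausdorff dimension at least $7/2$, and that the corresponding bound over $\C$ is $7$. We prove both results by one short, self-contained argument, which counts in two ways the pairs of planes lying near a common hyperplane. It needs no bilinear or two-ends reduction, no rescaling, and no pigeonholing of angles or multiplicities.
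\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A Lebesgue null subset of $\R^n$ that contains a line in every direction is called a {\it Besicovitch set}. According to the Kakeya conjecture, its Hausdorff dimension $\dim_H$ must be $n$. T.~Wolff~\cite{wo} obtained the lower bound $(n+2)/2$ by his hairbrush argument, in which the $L^2$ estimate of A.~C\'ordoba~\cite{co} is applied in each of the planes through a well-chosen line. H.~Wang and J.~Zahl~\cite{wz} have since proved the conjecture in $\R^3$.

K.~M.~Rogers~\cite{ro} introduced a version of the problem for planes, which we recall in four dimensions. Let $\F$ be $\R$ or $\C$, and let $d=1$ or $2$ be its real dimension. We give the Grassmannian $\Gr(4,2)$ of $2$--dimensional subspaces of $\F^4$ the metric
$$
\theta(\pi,\pi')=\|\mathrm{proj}_\pi-\mathrm{proj}_{\pi'}\|,
$$
and write $B_\epsilon(\pi)$ for the open balls. Let $\M\subset\Gr(4,2)$ be a manifold of real dimension $2d$, with induced probability measure $\mu$. For a $3$--dimensional subspace $\Lambda\subset\F^4$, put
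$$
\M^\epsilon_\Lambda=\{\pi'\in\M:\min_{\pi\subset\Lambda}\theta(\pi,\pi')<\epsilon\}.
$$
One calls $\M$ {\it curved} if, for some constant $C$,
\begin{equation}\label{curved}
\mu\big(\M^{\epsilon_1}_\Lambda\cap B_{\epsilon_2}(\pi)\big)\le C(\epsilon_1\epsilon_2)^d
\end{equation}
for every $\Lambda$, every $\pi\in\M$ and all $\epsilon_1,\epsilon_2>0$. A null set $E\subset\F^4$ is a {\it $\K^4_2$-set over $\F$} if there is a curved manifold each of whose planes has a translate in $E$.

We give a new proof of the main theorem of~\cite{ro} and of its complex counterpart. These are Theorems 2 and 3 of that paper.

\begin{theorem}[Rogers]\label{real}
Every $\K^4_2$-set over $\R$ has Hausdorff dimension at least $7/2$.
\end{theorem}

\begin{theorem}[Rogers]\label{complex}
Every $\K^4_2$-set over $\C$ has Hausdorff dimension at least $7$.
\end{theorem}

For the sharpness of Theorem~\ref{complex}, see~\cite[Section 5]{ro}. Over $\R$, C.-K.~Lai, Y.~Pang, R.~Sethi and C.~Wang~\cite{lpsw} have recently shown that the dimension is in fact $4$, by a long argument that uses both the Wang--Zahl theorem and its proof. Our aim is to simplify the proof of the bounds above, and we assume no Kakeya estimate.

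Rogers begins with the bilinear reduction of T.~Tao, A.~Vargas and L.~Vega~\cite{tvv}, rescaling so that the larger of the two angles between a pair of planes is about one. He then fixes the smaller angle, a multiplicity and two densities by pigeonholing, selects a hairbrush, and estimates it with a lemma on three nearly coplanar plates. Much of this work is already present for lines. Indeed, Theorem~\ref{real} gives Wolff's bound in $\R^3$ on taking the product of a Besicovitch set with $\R$. The other approach to Wolff's bound that is close to ours is due to C.~D.~Sogge~\cite{so}, and was developed by C.~Miao, J.~Yang and J.~Zheng~\cite{myz} and by Y.~Xi~\cite{xi}. It avoids induction on scales, but it pigeonholes a multiplicity, an angle and a distance, and it ends with a bush argument for thickened tubes.

We replace all of these steps by a count of the pairs of planes that lie near a common hyperplane. If $E$ is small, then many pairs of planes meet. A matrix has the same singular values as its transpose, and this shows that two planes share at least as many approximate hyperplanes as approximate points, whatever the angles between them. So the count is large. On the other hand, C\'ordoba's argument bounds the number of planes near a hyperplane by the amount of $E$ near it. Averaging this bound over all hyperplanes through all of the planes leaves the integral over $E$ of a single potential, and Chebyshev's inequality lets us discard the points where that potential is large. So the count is small.

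The use of C\'ordoba's argument in the hyperplanes through a given plane is Wolff's idea, as adapted by Rogers. Weighting by the distance to the stem of a hairbrush comes from~\cite{so}, and the averaging of a potential is in the spirit of R.~Kaufman~\cite{ka}. Counting configurations, instead of selecting one hairbrush, is familiar over finite fields; see G.~Mockenhaupt and T.~Tao~\cite{mt}. What appears to be new is the observation that Lemma~\ref{dual}, together with one truncation of the potential, makes the usual reductions unnecessary.

\section{Geometric preliminaries}\label{prelim}

Fix $0<\de\le1/4$ and put $L=\log_2(1/\de)$. We write $X\ls Y$ if $X\le C'Y$, where $C'$ depends only on the constant in the curvature hypothesis (\eqref{curved}, or \eqref{axiom} below). All logarithms are displayed. The reader interested only in Theorem~\ref{real} can take $d=1$.

Points of $\F^4$ are written $(t,y)$, where $t,y\in\F^2$ are columns, and $\xi\in\F^2$ is always a row. The closed unit ball of $\F^2$, for rows or columns, is $\B$. For a scalar, vector or matrix $z$, set
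$$
\phi(z)=\min\big(1,\de/|z|\big)^d,
$$
where $\phi(0)=1$ and matrices are measured in the operator norm.

We describe a plane as the graph of an affine map $p(t)=A_pt+b_p$ of $\F^2$, with $\|A_p\|\le1$. Its {\it plate} is
$$
P_p=\{(t,y):t\in\B,\ |y-p(t)|\le\de\},
$$
which has measure $|\B|^2\de^{2d}$. Let $\Pi$ be a finite, nonempty family of such maps, with weights $m_p\ge0$, and write $m(S)=\sum_{p\in S}m_p$ for $S\subset\Pi$. We say that $\Pi$ is {\it curved at scale $\de$} if
\begin{equation}\label{axiom}
m\{p'\in\Pi:\|A_{p'}-A_p\|\le r,\ |\xi(A_{p'}-A_p)|\le2\de\}\ls r^d\phi(\xi)
\end{equation}
for all $p\in\Pi$, $r\ge\de$ and $\xi\in\B$. In Section~\ref{proofs} we check that this is \eqref{curved} written in coordinates.

Each $\xi\ne0$ determines a hyperplane $\xi(y-q(t))=0$ containing the graph of $q$. Accordingly, for $q\in\Pi$ and $\xi\in\B$, we define a slab and a subfamily by
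\begin{align*}
H(q,\xi)&=\{(t,y):|\xi(y-q(t))|\le2\de\},\\
\Pi(q,\xi)&=\{p\in\Pi:|\xi(p(t)-q(t))|\le\de\ \text{ for all }t\in\B\}.
\end{align*}
Thus $P_p\subset H(q,\xi)$ whenever $p\in\Pi(q,\xi)$. We do not normalise $\xi$. The slab has thickness about $\de/|\xi|$, so an integral over $\xi\in\B$ takes in slabs of every thickness at once. In particular, $\Pi(q,0)=\Pi$.

We need three lemmas. The first passes from the points that two plates share to the slabs that they share.

\begin{lemma}\label{dual}
For all $p,q\in\Pi$,
$$
|P_p\cap P_q|\ls\de^{2d}\,|\{\xi\in\B:p\in\Pi(q,\xi)\}|.
$$
\end{lemma}

\begin{proof}
Let $T=\{t\in\B:|p(t)-q(t)|\le2\de\}$, so that $|P_p\cap P_q|\ls\de^{2d}|T|$. We may suppose that $T$ contains a point $t_0$. Put $D=A_p-A_q$ and
$$
X=\{u:|u|\le2,\ |Du|\le4\de\},\qquad X'=\{\xi:|\xi|\le2,\ |\xi D|\le4\de\}.
$$
Then $T\subset t_0+X$. By the singular value decomposition of $D$, the sets $X$ and $X'$ are isometric, and so $|T|\le|X'|$. For $\xi\in X'$ and $t\in\B$,
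$$
|\xi(p(t)-q(t))|\le|\xi|\,|p(t_0)-q(t_0)|+|\xi D|\,|t-t_0|\le12\de.
$$
Hence the set of $\xi$ in the statement contains $\frac1{12}X'$.
\end{proof}

The second lemma is calculus.

\begin{lemma}\label{calc}
For $v\in\F^2$ and any $2\times2$ matrix $D$ with $\|D\|\le2$,
\begin{align}
\int_\B\phi(Dt+v)\,dt&\ls L\,\phi(D),\label{int1}\\
\int_{\{\xi\in\B:\,|\xi v|\le2\de\}}\phi(\xi)\,d\xi&\ls L\,\de^d\phi(v).\label{int2}
\end{align}
\end{lemma}

\begin{proof}
We use the fact that the integral of $\phi$ over any ball of radius $2$ in $\F$ is $\ls L\de^d$.

In \eqref{int1} we may assume that $\|D\|>\de$. Choose an entry $a=D_{ij}$ with $|a|\ge\|D\|/2$. Keeping only the $i$th coordinate of $Dt+v$ bounds the integrand by $\phi(at_j+c)$, where $c$ does not depend on $t_j$. The integral of this over $|t_j|\le1$ is $\ls|a|^{-d}L\de^d\ls L\phi(D)$.

In \eqref{int2}, a unitary change of variables makes $\xi v=\xi_1|v|$. Then $\xi_1$ is confined to a set of measure $\ls\phi(v)$, and $\phi(\xi)\le\phi(\xi_2)$, whose integral in $\xi_2$ is $\ls L\de^d$.
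\end{proof}

For $S\subset\Pi$, define the counting function and the {\it potential} of $S$ by
$$
f_S=\sum_{p\in S}m_p\chi_{P_p},\qquad V_S(t,y)=\sum_{p\in S}m_p\,\phi(y-p(t)).
$$
Clearly $f_S\le V_S$. The third lemma is C\'ordoba's computation, carried out for the larger function.

\begin{lemma}\label{cordoba}
Let $\Pi$ be curved at scale $\de$, and let $S=\Pi(q,\xi)$. Then for every $p\in S$,
$$
\int_{P_p}V_S\ls L^2\de^{3d}\phi(\xi).
$$
\end{lemma}

\begin{proof}
Write $y=p(t)+h$ with $|h|\le\de$, and apply \eqref{int1} for each $h$. This gives
$$
\int_{P_p}V_S\ls L\de^{2d}\sum_{p'\in S}m_{p'}\,\phi(A_{p'}-A_p).
$$
If $p'\in S$, then $|\xi(p'(t)-p(t))|\le2\de$ on $\B$, and comparing $t$ with $-t$ shows that $|\xi(A_{p'}-A_p)|\le2\de$. Let $r$ run through the $O(L)$ numbers $\de,2\de,4\de,\dots$ that are at most $4$. By \eqref{axiom}, the last sum is
$$
\ls\sum_r(\de/r)^d\,m\{p'\in S:\|A_{p'}-A_p\|\le r\}\ls L\de^d\phi(\xi),
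$$
which proves the lemma.
\end{proof}

\section{The main argument}\label{argument}

Both theorems will follow from the next estimate.

\begin{lemma}\label{main}
Let $\Pi$ be curved at scale $\de$, let $0<\lambda\le1$, and let $F\subset\F^4$ be a measurable set with $|F\cap P_p|\ge\lambda|P_p|$ for every $p\in\Pi$. Then
$$
|F|\gs(\lambda/L)^{5/2}\,\de^{d/2}\,m(\Pi).
$$
\end{lemma}

\begin{proof}
We may assume that $|F|<\infty$. By Lemma~\ref{cordoba} with $\xi=0$, the mean of $V_\Pi$ on each plate is $\ls L^2\de^d$. So if $K$ is a large enough constant, Chebyshev's inequality shows that the set
$$
G=\{x\in F:V_\Pi(x)\le KL^2\de^d/\lambda\}
$$
satisfies $|G\cap P_p|\ge\frac12\lambda|P_p|$ for every $p\in\Pi$. For $S=\Pi(q,\xi)$, the function $f_S$ vanishes outside $H(q,\xi)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\big(\lambda\de^{2d}m(S)\big)^2\ls\Big(\int_Gf_S\Big)^2\le|G\cap H(q,\xi)|\,\|f_S\|_2^2.
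\end{equation}
We estimate, from below and from above, the quantity
$$
N=\sum_{q\in\Pi}m_q\int_\B m\big(\Pi(q,\xi)\big)\,d\xi.
$$

By Lemma~\ref{dual},
$$
\|f_\Pi\|_2^2=\sum_{p,q\in\Pi}m_pm_q\,|P_p\cap P_q|\ls\de^{2d}N.
$$
Hence \eqref{cs} with $\xi=0$ yields the lower bound
\begin{equation}\label{lower}
\lambda^2\de^{2d}\,m(\Pi)^2\ls|G|\,N.
\end{equation}

For the upper bound, let $S=\Pi(q,\xi)$. By Lemma~\ref{cordoba},
$$
\|f_S\|_2^2\le\sum_{p\in S}m_p\int_{P_p}V_S\ls L^2\de^{3d}\phi(\xi)\,m(S),
$$
and inserting this in \eqref{cs}, we find that
$$
m\big(\Pi(q,\xi)\big)\ls L^2\lambda^{-2}\de^{-d}\,\phi(\xi)\,|G\cap H(q,\xi)|.
$$
At each point $(t,y)$, the estimate \eqref{int2} with $v=y-q(t)$ gives
$$
\sum_{q\in\Pi}m_q\int_\B\phi(\xi)\,\chi_{H(q,\xi)}(t,y)\,d\xi\ls L\de^d\,V_\Pi(t,y).
$$
By Fubini's theorem and the definition of $G$, it follows that
\begin{equation}\label{upper}
N\ls L^3\lambda^{-2}\int_GV_\Pi\ls L^5\lambda^{-3}\de^d\,|G|.
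\end{equation}

Together, \eqref{lower} and \eqref{upper} give $\lambda^5\de^d\,m(\Pi)^2\ls L^5|G|^2$. Since $G\subset F$, the proof is complete.
\end{proof}

\section{Proof of Theorems \ref{real} and \ref{complex}}\label{proofs}

It remains to pass from a covering of $E$ to a finite family of plates. We do this by the standard argument of J.~Bourgain~\cite{bo}, which is also used in~\cite{ro}.

Let $E$ be a $\K^4_2$-set over $\F$, with manifold $\M$. Write $\pi_A=\{(t,At):t\in\F^2\}$. In orthonormal coordinates for which the plane $y=0$ belongs to the support of $\mu$, the set $\M_0=\{\pi_A\in\M:\|A\|\le1\}$ has positive measure. We note that
\begin{equation}\label{lip}
\theta(\pi_A,\pi_{A'})\le2\|A-A'\|.
\end{equation}
Indeed, a unit vector in either plane is within $\|A-A'\|$ of the other plane, and the two projections satisfy $Q-Q'=(I-Q')Q-((I-Q)Q')^*$. For each $\pi=\pi_A\in\M_0$, choose a map $p_\pi(t)=At+b$ whose graph lies in $E$.

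Cover $E$ by countably many open balls $B(x_j,r_j)$ with $r_j\le1/4$. For $k\ge2$, let
$$
J_k=\{j:2^{-k-1}<r_j\le2^{-k}\},\qquad U_k=\bigcup_{j\in J_k}B(x_j,r_j),
$$
and let $\M_k$ consist of those $\pi\in\M_0$ for which
$$
|\{t\in\B:(t,p_\pi(t))\in U_k\}|\ge k^{-2}|\B|.
$$
Since $\sum_{k\ge2}k^{-2}<1$, the sets $\M_k$ cover $\M_0$. For the same reason, some $\M_k$ has outer measure at least $k^{-2}\mu(\M_0)$. We fix this $k$ and take $\de=2^{-k}$, so that $L=k$.

Partition the matrices of norm at most one into finitely many Borel sets of diameter at most $\de$. This divides $\M_0$ into cells. From each cell that meets $\M_k$, choose one $\pi\in\M_k$, and give $p_\pi$ the $\mu$--measure of the cell as its weight. The resulting family $\Pi$ has $m(\Pi)\ge k^{-2}\mu(\M_0)$.

We check that $\Pi$ is curved at scale $\de$. Fix $p$, $r$ and $\xi$, and let $\pi_A$ lie in the cell of one of the maps $p'$ counted in \eqref{axiom}. Then
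$$
\|A-A_p\|\le2r\qquad\text{and}\qquad|\xi(A-A_p)|\le3\de.
$$
By \eqref{lip}, $\pi_A\in B_{5r}(\pi_{A_p})$. If $|\xi|\le\de$, then \eqref{axiom} follows from \eqref{curved} with $\epsilon_1=2$ and $\epsilon_2=5r$, as $\M^2_\Lambda=\M$ for every $\Lambda$. If $|\xi|>\de$, put
$$
\Lambda=\{(t,y):\xi y=\xi A_pt\},\qquad A'=A-|\xi|^{-2}\xi^*\xi(A-A_p).
$$
Then $\xi A'=\xi A_p$, so that $\pi_{A'}\subset\Lambda$, and $\|A-A'\|\le3\de/|\xi|$. Therefore
$$
\pi_A\in\M_\Lambda^{7\de/|\xi|}\cap B_{5r}(\pi_{A_p}),
$$
and \eqref{curved} again gives \eqref{axiom}.

The set $F=\bigcup_{j\in J_k}B(x_j,2\de)$ satisfies $|F\cap P_p|\ge k^{-2}|P_p|$ for all $p\in\Pi$. By Lemma~\ref{main} with $\lambda=k^{-2}$,
$$
\#J_k\,\de^{4d}\gs|F|\gs k^{-10}\de^{d/2}\mu(\M_0).
$$
Consequently, for $0<\alpha<7d/2$,
$$
\sum_jr_j^\alpha\ge\#J_k\,(\de/2)^\alpha\gs\mu(\M_0)\,k^{-10}\,2^{k(7d/2-\alpha)}.
$$
The right-hand side has a positive lower bound independent of $k$, and hence of the covering. Thus $\dim_H(E)\ge7d/2$, which is Theorem~\ref{real} when $d=1$ and Theorem~\ref{complex} when $d=2$. \hfill$\square$

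\section{Final remarks}

The manifold structure of $\M$ played no part. The proof applies to any Borel probability measure on $\Gr(4,2)$ that satisfies \eqref{curved}. After a dilation, it also applies when $E$ contains only a unit disc parallel to each plane.

The $L^{5/3}$ estimate from which Rogers deduces his theorem \cite[Lemma 8]{ro} can be read off as well. Let $d=1$, and let $\Pi$ be curved at scale $\de$ with all weights equal to $\de^2$. Condition \eqref{axiom} passes to subfamilies and implies that $m(\Pi)\ls1$. For any measurable $F$, Lemma~\ref{main} therefore gives
$$
m\{p\in\Pi:|F\cap P_p|\ge\lambda|P_p|\}\ls\min\big(1,(L/\lambda)^{5/2}\de^{-1/2}|F|\big).
$$
Integrating in $\lambda$, we obtain $\int_F\sum_p\chi_{P_p}\ls L\de^{-1/5}|F|^{2/5}$. Applied to each of the $O(L)$ dyadic level sets of the sum, this yields $\|\sum_p\chi_{P_p}\|_{5/3}\ls L^2\de^{-1/5}$.

Finally, $t$ may be allowed to range over $\F^{n-2}$ for any $n\ge3$, so that the plates have codimension two in $\F^n$. Apart from constants, the only change in Sections~\ref{prelim} and~\ref{argument} is that the sets $X$ and $X'$ in Lemma~\ref{dual} need not be isometric. Both still have measure comparable to $\prod_i\phi(\sigma_i)$, where the $\sigma_i$ are the singular values of $D$, and this is all that is used. When $n=3$ and $\F=\R$, tubes with $\de$--separated directions and weights $\de^2$ satisfy \eqref{axiom} automatically. The same argument then proves Wolff's bound $5/2$, with his power $\lambda^{5/2}$ of the density.

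\end{document}
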